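\documentclass[12pt,twoside,reqno]{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Cut-out sets are fat or thin]{A short proof that cut-out sets are fat or thin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ojala, Rajala and Suomala showed that if closed balls with rapidly decaying
diameters are removed from a uniformly perfect metric space, then either all
doubling measures give positive mass to the remaining set or none does. We give
a short proof, which consists of two applications of one elementary inequality.
It also shows that in the second case the set has Hausdorff dimension zero.
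\end{abstract}

\maketitle

\section{Introduction}

This note concerns sets on whose negligibility all the doubling measures of a
metric space $(X,d)$ agree. Write $B(x,r)$ for the closed ball with center $x$
and radius $r>0$. A Borel regular outer measure $\mu$ on $X$ is \emph{doubling
(with constant $C$)} if
\[
 0<\mu(B(x,2r))\le C\mu(B(x,r))<\infty
 \qquad\text{for all } x\in X,\ r>0,
\]
and $\DD(X)$ stands for the family of these measures. A set $E\subset X$ is
\emph{fat} if $\mu(E)>0$ for every $\mu\in\DD(X)$, and \emph{thin} if $\mu(E)=0$
for every $\mu\in\DD(X)$.

Our spaces will be \emph{uniformly perfect (with constant $D\ge1$)}. This means
that $X$ has at least two points and that $B(x,r)\setminus B(x,r/D)$ is nonempty
whenever $B(x,r)\ne X$. For $p>0$, let $\ell^p$ consist of the sequences
$(\alpha_i)_{i=1}^\infty$ in $(0,1)$ with $\sum_i\alpha_i^p<\infty$, and put
$\ell^0=\bigcap_{p>0}\ell^p$. Our purpose is to give a simple proof of the
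following dichotomy for \emph{cut-out sets}, due to Ojala, Rajala and Suomala
\cite[Theorem 1.1]{ORS}.

\begin{thm}\label{thm:main}
Suppose that $X$ is uniformly perfect and that $B_1,B_2,\ldots\subset X$ are
closed balls with $(\diam(B_i))_{i=1}^\infty\in\ell^0$. Then
\[
 E=X\setminus\bigcup_{i=1}^\infty B_i
\]
is fat or thin.
\end{thm}

The space need not be bounded or complete, and the balls may overlap in any way.
Examples in \cite[Section 5]{ORS} show that one can neither use open balls nor
dispense with uniform perfectness.

The theorem has its origin in the work of Staples and Ward
\cite[Theorem 1.2]{SW}. They showed, in the language of quasisymmetric maps,
that such a set in $\R$ is fat as soon as its Lebesgue measure is positive.
Fatness and thinness of Cantor sets with a prescribed structure are studied in
\cite{BHM,CS,Ojala,WWW}. For Theorem \ref{thm:main} itself, the only earlier
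proof that we know of is the original one.

That proof starts by replacing $X$ with a specially constructed bounded subspace
and ordering the balls by size. Assuming that $E$ is not thin, it estimates the
measure of the $2N^{-Q}$-neighborhood of $B_1\cup\dots\cup B_N$ for a large $Q$.
A partition built from a maximal packing then yields a ball of polynomial size
in $1/N$ that avoids $B_1,\ldots,B_N$. Finally, a lower bound for the measure of
this ball is played against a rate of decay for the total measure of the
remaining balls.

We keep two ideas from \cite{ORS}: enlarging the removed balls, and comparing a
ball that avoids the first $N$ of them with the sum of the others. The
difference is that we enlarge each $B_i$ only once, by the square root of its
own diameter, and argue at a single point of $E$. The size of the avoiding ball
then plays no role, and all the steps listed above become unnecessary. If $E$ is
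null for one doubling measure, each of its points turns out to lie in infinitely
many of the enlarged balls. The easy half of the Borel--Cantelli lemma then
makes $E$ null for every doubling measure. Using that lemma on enlarged
exceptional sets is a classical device, familiar from metric Diophantine
approximation.

Section \ref{section:preli} proves the one standard estimate that we use, and
Section \ref{section:main} proves Theorem \ref{thm:main}. Neither relies on any
outside result. Section \ref{section:examples} records what else the argument
gives and shows that $\ell^0$ cannot be replaced by any $\ell^p$.

\section{Preliminaries}\label{section:preli}

In a uniformly perfect space, a set of small diameter carries only a small
proportion of the mass of a ball. This is a form of the well-known reverse
doubling inequality, see \cite[13.1]{Heinonen}. We include the usual proof.

\begin{lem}\label{le:decay}
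Let $X$ be uniformly perfect and $\mu\in\DD(X)$. There are $\Lambda\ge1$ and
$t>0$ such that
\begin{equation}\label{eq:decay}
 \mu(A\cap B)\le\Lambda\Big(\frac rR\Big)^t\mu(B)
\end{equation}
for every ball $B=B(x,R)$ with $R\le\diam(X)$, every $r>0$ and every
$A\subset X$ with $\diam(A)\le r$.
\end{lem}

\begin{proof}
Put $a=1/(6D)$ and fix $k\in\N$ with $2^ka\ge2$. Let $z\in X$ and
$0<\rho\le\diam(X)$. Since $B(z,\rho/3)\neq X$, there is $y\in X$ with
$2a\rho<d(y,z)\le\rho/3$. The balls $B(z,a\rho)$ and $B(y,a\rho)$ are disjoint
subsets of $B(z,\rho)$. The second has measure at least $C^{-k}\mu(B(z,\rho))$,
because $B(z,\rho)\subset B(y,2^ka\rho)$. Hence
\begin{equation}\label{eq:step}
 0<\mu(B(z,a\rho))\le(1-C^{-k})\,\mu(B(z,\rho)).
\end{equation}
Define $t>0$ by $a^t=1-C^{-k}$, and let $\Lambda=Ca^{-t}$.

In proving \eqref{eq:decay} we may assume that $r\le R$ and that there is a
point $z\in A\cap B$. Choose an integer $n\ge0$ with $a^{n+1}<r/R\le a^n$. Then
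$A\subset B(z,a^nR)$ and $B(z,R)\subset B(x,2R)$, so $n$ applications of
\eqref{eq:step} give
\[
 \mu(A)\le a^{nt}\mu(B(z,R))\le Ca^{nt}\mu(B)
 \le\Lambda\Big(\frac rR\Big)^t\mu(B).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{section:main}

Write $\diam(B_i)=r_i^2$ with $0<r_i<1$, and let
\[
 S_i=\{x\in X:\dist(x,B_i)\le r_i\}.
\]
Then $\diam(S_i)\le3r_i$, and $\sum_ir_i^p<\infty$ for all $p>0$.

Suppose that $E$ is not fat, so that $\nu(E)=0$ for some $\nu\in\DD(X)$. Let
$\Lambda$ and $t$ be the constants of Lemma \ref{le:decay} for $\nu$. We claim
that
\begin{equation}\label{eq:cover}
 E\subset\bigcup_{i>N}S_i
 \qquad\text{whenever}\qquad
 \Lambda\sum_{i>N}r_i^t<1.
\end{equation}
Let $x\in E$. As $B_1,\ldots,B_N$ are closed, some ball $B=B(x,R)$ with
$R\le\diam(X)$ misses all of them. Thus $I=\{i:B_i\cap B\ne\emptyset\}$ contains
only indices $i>N$. By $\nu(E)=0$ and \eqref{eq:decay},
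\[
 \nu(B)\le\sum_{i\in I}\nu(B_i\cap B)
 \le\Lambda\,\nu(B)\sum_{i\in I}\Big(\frac{r_i^2}{R}\Big)^t.
\]
If $r_i\le R$ for all $i\in I$, the right-hand side is at most
$\Lambda\,\nu(B)\sum_{i>N}r_i^t<\nu(B)$, which is absurd. So some $i\in I$ has
$r_i>R\ge\dist(x,B_i)$. Hence $x\in S_i$, and \eqref{eq:cover} is proved.

Now take any $\mu\in\DD(X)$, with constants $\Lambda'$ and $t'$ in Lemma
\ref{le:decay}, and any ball $B$ of radius $R\le\diam(X)$. For all large $N$,
\eqref{eq:cover} and \eqref{eq:decay} give
\[
 \mu(E\cap B)\le\sum_{i>N}\mu(S_i\cap B)
 \le\Lambda'\mu(B)\sum_{i>N}\Big(\frac{3r_i}{R}\Big)^{t'},
\]
and the last expression tends to zero as $N\to\infty$. The space is either one
such ball or, if it is unbounded, an increasing union of a sequence of them.
Therefore $\mu(E)=0$, and $E$ is thin.\qed

\section{Remarks and an example}\label{section:examples}

\begin{rem}
\emph{1.} The proof never uses that the $B_i$ are balls. Theorem \ref{thm:main}
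holds for any closed sets whose diameters form a sequence in $\ell^0$.

\emph{2.} Since $\sum_{i>N}\diam(S_i)^p\to0$ for every $p>0$, the covers
\eqref{eq:cover} show that \emph{$E$ is fat or has Hausdorff dimension zero}.
Conversely, a set of Hausdorff dimension zero is thin, by \eqref{eq:decay}. So
if $\DD(X)\ne\emptyset$, the set $E$ is fat precisely when its Hausdorff
dimension is positive. A classical precedent is the theorem of Besicovitch and
Taylor \cite{BT}, which bounds the dimension of a compact Lebesgue null set in
$\R$ in terms of the lengths of its gaps.
\end{rem}

It is asked in \cite[Question 5.4]{ORS} whether, in a given doubling uniformly
perfect space, $\ell^0$ can be weakened to $\ell^p$ for some $p>0$. Here a space
is \emph{doubling} if every ball can be covered by a bounded number of balls of
half its radius. For complete spaces, and in particular for $\R$ and $[0,1]$,
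the answer is no. To see this we adapt \cite[Example 5.5]{ORS}, which treats
$p=1$ on $[0,1]$. We use the following theorem of K\"aenm\"aki, Rajala and
Suomala \cite{KRS}, which extends a result of Wu \cite{Wu}: if $X$ is complete
and doubling and $\epsilon>0$, then some $\mu\in\DD(X)$ has full measure on a set
of packing dimension, and hence Hausdorff dimension, at most $\epsilon$.

\begin{exa}
Let $X$ be complete, doubling and uniformly perfect, and let $p>0$. Fix
$\nu\in\DD(X)$, with constants $\Lambda$ and $t$ in Lemma \ref{le:decay}, and a
ball $B$ of radius $R\le\diam(X)$. Put $q=\min\{p,t\}$. The theorem just quoted
provides $\mu\in\DD(X)$ and $A\subset X$ with $\mu(X\setminus A)=0$ and
$\HH^q(A)=0$. We can therefore cover $A$ by closed balls $B_1,B_2,\ldots$ with
\[
 \sum_{i=1}^\infty\diam(B_i)^q<\min\{1,R^t/\Lambda\}.
\]
Balls in a uniformly perfect space have positive diameter, so
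$(\diam(B_i))_{i=1}^\infty\in\ell^p$. The set $E=X\setminus\bigcup_iB_i$
satisfies $\mu(E)=0$. On the other hand, \eqref{eq:decay} gives
\[
 \nu(B\setminus E)\le\Lambda R^{-t}\nu(B)\sum_{i=1}^\infty\diam(B_i)^t<\nu(B),
\]
so that $\nu(E)>0$. Thus $E$ is neither fat nor thin.
\end{exa}

\end{document}
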